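\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\newcommand{\sm}{\smallsetminus}
\newcommand{\Bing}{\operatorname{Bing}}

\begin{document}

\title[A short homotopy$^+$ solution]{A short homotopy$^{+}$ solution to the A-B slice problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freedman and Krushkal proved that a coinitial collection of generalized Borromean rings is link-homotopy$^+$ A-B slice. We give a short proof that uses neither Milnor groups nor $\bar\mu$-invariants. It takes place in one solid torus, and it applies to the fourfold Bing double of any link.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Topological surgery in dimension four is available for good fundamental groups, such as the trivial group \cite{F0} and groups of subexponential growth \cite{FT, KQ}. For free groups, Freedman \cite{F2, F3} translated the surgery conjecture into the A-B slice problem for the \emph{generalized Borromean rings} (GBRs). These are the links made from the Hopf link by iterated ramified Bing doubling. (The recent preprint \cite{O} announces that nonabelian free groups are not good. Nothing below depends on this.)

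Freedman and Krushkal found a solution to the problem up to link homotopy in \cite{FK1}. In \cite{FK2} they improved it so that it survives the addition of a parallel copy of any one component. We give a simpler proof of the latter result.

\begin{thm}[\cite{FK2}]\label{main}
There is a coinitial collection of generalized Borromean rings, universal for surgery, whose members are all link-homotopy$^+$ A-B slice.
\end{thm}

A collection is \emph{coinitial} if every GBR can be turned into one of its members by further ramification and Bing doubling. Every coinitial collection is universal for surgery. This is a consequence of grope height raising, see \cite[Proposition 2.7]{FQ} and \cite[Proposition 4.1]{FK1}, and we quote it just as \cite{FK2} does. The fourfold Bing doubles of all GBRs form a coinitial collection, so theorem \ref{main} follows from the next statement, with $L_0$ empty.

\begin{thm}\label{precise}
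Let $L_0$ be a possibly empty unlink contained in an arbitrary link in $S^3$. Replace every component not in $L_0$ by its fourfold iterated Bing double. The resulting link is link-homotopy$^+$ A-B slice.
\end{thm}

As in \cite{FK2}, one set of band sums will work no matter which component receives the parallel copy. Taking $L_0$ to be one component of the Hopf link gives the $17$-component link considered in \cite[Section 6.1]{FK2}.

The argument of \cite{FK2} uses band sums to cancel one component in the Milnor group of the others. A parallel copy can destroy such a cancellation. Controlling this requires a calculus of ``$(2,2)$-Engel'' commutators, an analysis of the bands through the Magnus expansion, and a separate computation for the cancelled component.

We cancel in the fundamental group instead. The band sums make a curve $\delta$ null-homotopic in the complement of a trivial link, and then parallel copies of the trivial link are harmless. The curve $\delta$ itself never needs a parallel copy, since it is only the core of a solid torus containing a Bing pair. Whichever member of the pair is not copied can be contracted. All of this happens near one component of the original link, so ramification plays no role.

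The form of the decompositions is due to Freedman and Krushkal \cite{FK1}, as is the idea of realizing the $2$-Engel relation by homotopically trivial links. The use of Bing doubling to give a link two independent null-homotopies comes from \cite[Section 4]{FK2}. An extra Bing doubling also appears in \cite[Section 6.2]{FK2}, for the same purpose as in our lemma \ref{transfer}. In \cite[Section 4]{FK3}, which concerns universal surgery models, an identity in the Milnor group is corrected to one in the free group, and it is noted that handle slides can be treated as changes of free generators. Lemma \ref{substitution} is in that spirit.

Section \ref{background} recalls the definitions. Section \ref{engel} constructs the stabilizing links, and section \ref{bands} the band sums. Theorem \ref{precise} is proved in section \ref{proof}, which ends with the extension to $k$ parallel copies.

\section{A-B slice links and the relative slice problem}\label{background}

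All parallel copies and satellite operations are untwisted. A link in $S^3$ is \emph{h-trivial} \cite{M} if its components bound disjoint maps of disks in $D^4$. It is \emph{h-trivial}$^+$ if it is h-trivial after a parallel copy of any one component is added.

A \emph{decomposition} $D^4=A\cup B$ is a splitting into two compact smooth codimension zero submanifolds that extends the genus one Heegaard splitting of $S^3$. The A-B slice problem for a link $L=(l_1,\dots,l_n)$ asks for decompositions $(A_i,B_i)$ and disjoint standard embeddings of the $2n$ pieces in $D^4$, with $A_i$ attached along $l_i$ and $B_i$ along a parallel copy of $l_i$.

Following \cite{FL}, build each piece from a collar on its attaching solid torus by adding $1$- and $2$-handles. Let $J\subset S^3$ consist of the attaching circles of all the $2$-handles, and let $K\subset S^3$ consist of the dotted circles of all the $1$-handles. The pair $(J,K)$ is called a \emph{stabilization} of $L$. Write $H_K$ for $D^4$ with zero-framed $2$-handles attached along $K$.

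\begin{definition}[{\cite[Definition 2.3, Condition 2.4]{FK2}}]\label{def}
The link $L$ is \emph{link-homotopy$^+$ A-B slice} if it has a stabilization $(J,K)$ with the following property. For each component $l$ of $J$, with parallel copy $l'$, the link $J\cup l'$ bounds disjoint maps of disks in $H_K$. Moreover, no disk belonging to a piece passes over a $2$-handle of $H_K$ belonging to the same piece.
\end{definition}

We use the same two kinds of decompositions as \cite[Section 6]{FK2}. In the \emph{trivial} one, $A$ is an unknotted $2$-handle and $B$ is a collar. Assigned to a component $a$ of $L$, it contributes $a$ to $J$ and nothing to $K$.

For the second kind, start with the trivial decomposition and a link $K_a$ in the solid torus $A\cap B$ which is an unlink in $\partial A\cong S^3$. Remove neighborhoods of its standard slice disks from $A$ and add them to $B$. Now $A$ has one $2$-handle, attached along $a$, and its $1$-handles are given by $K_a$, placed in a neighborhood of a small meridian of $a$. The piece $B$ has no $1$-handles. Its $2$-handles are attached along a copy $\widehat K_a$ of $K_a$, placed in a neighborhood of a parallel of $a$. We say that $a$ is \emph{stabilized} by $K_a$. For these decompositions, the last condition of definition \ref{def} says only that the disks of $a$ and of its copy avoid the handles along $K_a$.

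Parallel copies of the components of $K$ bound disjoint copies of the cores of the $2$-handles. Suppose that $J^\sharp$ is obtained from $J$ by band summing unstabilized components of $L$ with such copies. Performing the band sums one after another in a collar gives disjoint annuli in $H_K$ from $J$ to $J^\sharp$. The annuli of the stabilized components avoid the handles. The annuli also carry untwisted parallels to untwisted parallels, since the handles are zero-framed and all the curves being summed have zero linking numbers. Hence:
\begin{equation}\label{reduction}
\text{\emph{If $J^\sharp$ is h-trivial$^+$, then $L$ is link-homotopy$^+$ A-B slice.}}
\end{equation}

\section{Links in the solid torus and the $2$-Engel relation}\label{engel}

We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}h^{-1}gh$. The derived series of a group $N$ is $N^{(0)}=N$, $N^{(i+1)}=[N^{(i)},N^{(i)}]$.

Suppose that a link in a simply connected $3$-manifold bounds a locally finite family of disjoint, embedded, co-oriented disks. By van Kampen's theorem, the group of its complement is free on the set of disks. The class of a loop is the word that it \emph{spells} by its signed crossings with them.

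\subsection{Patterns}
Let $W\subset S^3$ be the standard solid torus, and let $\Lambda$ be its meridian. A \emph{pattern} is a link in $W$. We call a pattern
\begin{itemize}
\item \emph{unlinked} if it is an unlink in $S^3$;
\item \emph{trivial} if it bounds disjoint embedded disks in $W$;
\item \emph{h-trivial} if it bounds disjoint maps of disks in $W\times[0,1]$.
\end{itemize}
An h-trivial$^+$ pattern is one that is h-trivial after a parallel copy of any one component is added. Adding parallel copies keeps unlinked patterns unlinked and trivial patterns trivial.

The Bing double $p\cup q$ of the core of $W$, or \emph{Bing pair}, is what remains of the Borromean rings in the exterior of one component. We use its familiar properties. It is unlinked, and each of $p,q$ alone is trivial. In $\pi_1(W\sm(p\cup q))$, the curve $\Lambda$ is the commutator of suitably based meridians of $p$ and $q$. Finally, $p$ and $q$ bound disjoint disks $D_p,D_q$ in $S^3$ for which $\Lambda$ spells $[p,q]$.

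Let $\Bing(Q_1,Q_2)$ denote the result of inserting patterns $Q_1,Q_2$ in tubular neighborhoods $W_1,W_2$ of $p,q$.

\begin{lemma}\label{basic}
{\rm (a)} If $R$ is a trivial pattern and $a$ is a knot that is null-homotopic in $W\sm R$, then $a\cup R$ is h-trivial.

{\rm (b)} Let $Q_1,Q_2$ be unlinked. Then $\Bing(Q_1,Q_2)$ is unlinked. If one of $Q_1,Q_2$ is trivial (respectively h-trivial), then so is $\Bing(Q_1,Q_2)$.
\end{lemma}

\begin{proof}
(a) Contract $a$ in $(W\sm R)\times[0,\frac12]$, and cap off $R\times[0,\frac34]$ with its disks at level $\frac34$.

(b) The solid tori $W_1,W_2$ lie standardly in disjoint balls in $S^3$, which gives the first claim. Also $W_2$ lies standardly in a ball in $W$, so $Q_2$ bounds disjoint disks in $W$. If $Q_1$ is trivial, it lies with its disks in a ball in $W_1$, and the disks for $Q_2$ can be pushed off this ball. If $Q_1$ is h-trivial, use its disks in $W_1\times[0,\frac12]$ and cap off $Q_2$ at level $\frac34$. The roles of $Q_1$ and $Q_2$ can be exchanged.
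\end{proof}

\subsection{$2$-Engel groups}
A group is \emph{$2$-Engel} if each element commutes with all of its conjugates. The only algebra we need is the theorem of Hopkins \cite{H} and Levi \cite{Le} that such groups are nilpotent of class at most $3$. We include the classical argument by endomorphisms, cf.\ \cite[12.3.6]{R}.

\begin{lemma}\label{levi}
In any group $N$, each element of $N^{(2)}$ is a product of commutators of the form $[y,y^x]$ with $x,y\in N$.
\end{lemma}

\begin{proof}
These commutators form a set closed under conjugation and inversion. So their products form a normal subgroup, with a $2$-Engel quotient $G$. We must show that $G^{(2)}=1$.

Fix $t\in G$. Its normal closure $M$ is abelian, and $G$ acts on $M$ by conjugation. Write the action of $y\in G$ as $1+Y\in\operatorname{End}(M)$, and similarly for other letters. For $m\in M$, the element $[m,y]$ is a product of conjugates of $y^{\pm1}$, so it commutes with $y$. Thus $Y^2=0$. Hence $y^{-1}$ acts as $1-Y$, and the actions of any element and of its inverse add up to $2$. For the element $yz$ this reads
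\[
(1+Y)(1+Z)+(1-Z)(1-Y)=2,\qquad\text{that is,}\qquad YZ=-ZY .
\]
It follows that $[y,z]$ acts as $1+2YZ$, and that this operator commutes with the action $1+X$ of every $x\in G$. So $[[y,z],x]$ acts trivially on $M$, and in particular it commutes with $t$. Since $t$ was arbitrary, the fourth term of the lower central series of $G$ is trivial. This term contains $G^{(2)}$.
\end{proof}

\subsection{The stabilizing patterns}
Say that an unlinked pattern $Q$ \emph{represents} an element $g$ of a group $N$ if some homomorphism $\pi_1(S^3\sm Q)\to N$ sends $\Lambda$ to $g$. The basing of $\Lambda$ does not matter here.

\begin{lemma}\label{patterns}
In any group $N$, each element of $N^{(3)}$ is represented by an unlinked h-trivial$^+$ pattern.
\end{lemma}

\begin{proof}
We first treat a single Engel commutator. Join the members of the Bing pair $p\cup q$ by a band $\beta\subset W$ which meets $D_p\cup D_q$ only at its ends and respects the co-orientations. Let $y$ be the band sum, and let $x$ be a small circle around the middle of $\beta$.

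The curve $y$ bounds the disk $D_p\cup\beta\cup D_q$. The curve $x$ lies on the boundary sphere of a thin neighborhood of this disk, and it bounds the hemisphere surrounding $D_q$. So $x\cup y$ is unlinked. With respect to these two disks, a crossing of $D_p$ spells $y$ and a crossing of $D_q$ spells $x^{-1}yx$. Thus $\Lambda$ spells $[y,y^x]$, and $x\cup y$ represents every commutator of this form in $N$.

The curves $p$ and $q$ are null-homotopic in $W$, and they miss a small ball containing $x$. So they are null-homotopic in $W\sm x$, and so is their band sum $y$. By lemma \ref{basic}(a), the pattern $x\cup y$ is h-trivial.

Next let $C$ be an unlinked pattern of $r$ components for which $\Lambda$ spells $v(c_1,\dots,c_r)$. Insert unlinked patterns $Q_1,\dots,Q_r$, representing $g_1,\dots,g_r$, in neighborhoods of its components. These neighborhoods lie standardly in disjoint balls in $S^3$. So the result is unlinked, its group is the free product of the groups $\pi_1(S^3\sm Q_i)$, and $c_i$ becomes the meridian $\Lambda$ in the $i$th factor. Therefore the result represents $v(g_1,\dots,g_r)$. We use two cases.

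(1) If $C$ consists of parallel copies of the core, the result represents $g_1\cdots g_r$. It is h-trivial, or h-trivial$^+$, when all the $Q_i$ are. With lemma \ref{levi}, this shows that each element of $N^{(2)}$ is represented by an unlinked h-trivial pattern.

(2) If $C$ is the Bing pair, the result represents $[g_1,g_2]$. When both $Q_i$ are h-trivial it is h-trivial$^+$. Indeed, a parallel copy leaves one $Q_i$ unchanged and the other unlinked, so lemma \ref{basic}(b) applies.

An element of $N^{(3)}$ is a product of commutators of elements of $N^{(2)}$. So (2), followed by (1), completes the proof.
\end{proof}

\section{Two lemmas on band sums}\label{bands}

The first lemma shows that a pattern placed on a meridian of a curve can be used to cancel that curve exactly.

\begin{lemma}\label{substitution}
Let $U$ be a trivial link in a solid torus $V$, and put
\[
N=\ker\big(\pi_1(V\sm U)\to\pi_1V\big).
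\]
Let $\delta\subset V\sm U$ be a knot whose class lies in $N^{(3)}$. Then there is an unlinked h-trivial$^+$ pattern $Q$, placed in a neighborhood of a small meridian of $\delta$, and a band sum $U^\sharp$ of $U$ with parallel copies of components of $Q$, such that $U^\sharp$ is trivial in $V$ and $\delta$ is null-homotopic in $V\sm U^\sharp$.
\end{lemma}

\begin{proof}
Choose disjoint disks in $V$ bounded by $U$, and lift them to the universal cover $\widetilde V$. Then $N$ is the fundamental group of the complement of the lifted link, so it is free on the set of lifted disks. Let $Z$ be a small ball about a point of $\delta$, missing the disks. Lift $\delta$ to a loop $\tilde\delta$. It passes through exactly one lift $\widetilde Z$ of $Z$, and we base it at the point where it enters $\widetilde Z$. It spells an element $g\in N^{(3)}$.

By lemma \ref{patterns}, choose an unlinked h-trivial$^+$ pattern $Q$ representing $g^{-1}$. Place it in $Z$, on a meridian of $\delta$, so that $\delta$ passes through in the direction of $\Lambda$. It bounds disjoint disks $E_1,\dots,E_m$ in $Z$. The word $w(x_1,\dots,x_m)$ that the arc $\delta\cap Z$ spells in these disks is the class of $\Lambda$ in $\pi_1(S^3\sm Q)$, up to conjugation. So there are $u_1,\dots,u_m\in N$ with
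\[
w(u_1,\dots,u_m)=g^{-1}.
\]

Write each $u_i$ as a word in the lifted disks, and take one parallel copy of $E_i$ for each letter. Order and co-orient the copies so that an arc crossing $E_i$ positively meets them in the order of the letters, with signs equal to the exponents. Join the lift in $\widetilde Z$ of each copy to the lifted disk named by its letter. Do so by an arc that runs from boundary to boundary and otherwise misses all lifts of all the disks and copies. By general position, these arcs project to disjoint embedded arcs in $V\sm\delta$. Thicken the projections to bands, adding a half twist where needed to match co-orientations.

Each copy has been attached to one of the disks of $U$ by a single band. The result is therefore again a family of disjoint disks. Its boundary $U^\sharp$ is trivial in $V$. Name each lift of a new disk after the old lifted disk that it contains. Where $\tilde\delta$ crossed $E_i$, it now spells $u_i^{\pm1}$, and outside $\widetilde Z$ it spells $g$ as before. Its whole word is $w(u_1,\dots,u_m)\,g=1$. Hence $\delta$ is null-homotopic in $V\sm U^\sharp$.
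\end{proof}

We will apply this to a curve $\delta$ that is not a component of the link, and so cannot be stabilized. The second lemma moves a stabilization from a component to $\delta$.

\begin{lemma}\label{transfer}
Let $a\cup b$ be the Bing pair in a solid torus $T$, and let $s\cup c$ be the Bing double of a small meridian of $a$. There is a band sum $b^\sharp$ of $b$ and $s$, in the complement of $a\cup c$, such that after an isotopy of $T$ the link $a\cup b^\sharp$ is the Bing pair in a thinner concentric solid torus $T_0$, and $c$ is a meridian circle around $T_0$.
\end{lemma}

\begin{proof}
Realize the Borromean rings in $\mathbb R^3\subset S^3$ as three ellipses:
\begin{gather*}
e=\{t_1^2/4+t_2^2=1,\ t_3=0\},\qquad b_0=\{t_2^2/4+t_3^2=1,\ t_1=0\},\\
a=\{t_3^2/4+t_1^2=1,\ t_2=0\}.
\end{gather*}
The flat disk $D$ bounded by $b_0$ misses $a$. For small $\varepsilon>0$, let $e_\pm$ be the translates of $e$ to the heights $t_3=\pm2\varepsilon$. Let $b_\pm$ be the boundary of $D\cap\{\pm t_3\geq\varepsilon\}$. Then $b_0$ is the band sum of $b_+$ and $b_-$ along the strip $D\cap\{|t_3|\le\varepsilon\}$, which misses $a$ and $e_\pm$.

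The curve $b_+$ is isotopic to $b_0$ across the rest of $D$, in the complement of $a\cup e_+$. So $a\cup b_+\cup e_+$ is the Borromean rings, and likewise so is $a\cup b_-\cup e_-$. The sphere $\{t_3=0\}\cup\{\infty\}$ meets $a$ twice and separates $b_+\cup e_+$ from $b_-\cup e_-$. Thus the five curves form the connected sum along $a$ of two copies of the Borromean rings.

In other words, in the exterior $T$ of $e_-$, the link $a\cup b_-$ is the Bing pair and $b_+\cup e_+$ is the Bing double of a small meridian of $a$. This is the link of the lemma, with $b=b_-$, $s=b_+$ and $c=e_+$. After the band sum we have $b^\sharp=b_0$. Take $T_0$ to be the exterior of a tubular neighborhood of $e$ containing both $e_\pm$. Then $a\cup b_0$ is the Bing pair in $T_0$, and $e_+$ is parallel to the meridian of $T_0$.
\end{proof}

Note that the zero framing of $c$ is preserved, since the isotopy extends to $S^3$.

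\section{Proof of theorem \ref{precise}}\label{proof}

Let $P_0$ be the core of the solid torus, and let $P_{d+1}=\Bing(P_d,P_d)$. These patterns are unlinked by lemma \ref{basic}(b). Our link consists of $L_0$ and of copies of $P_4$ in disjoint solid tori. Fix one such solid torus $V$. We will stabilize one component in $V$, give all the others the trivial decomposition, and perform band sums inside $V$ so that $J^\sharp\cap V$ is h-trivial$^+$ in $V$.

This suffices. Do the same in every solid torus, and add a parallel copy of any component of $J^\sharp$. The parts of the link in the solid tori bound disjoint maps of disks in the corresponding sets $V\times[0,1]$ in a collar of $S^3$. What remains is $L_0$, possibly with a parallel copy. It is an unlink, and it can be capped off below the collar. So $J^\sharp$ is h-trivial$^+$, and (\ref{reduction}) applies.

\subsection{The stabilization and the band sums}\label{construction}
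The first Bing doubling gives solid tori $V_1,V_2\subset V$, each containing $P_3$. Choose a Bing pair $a\cup b$ in $V_1$ created by the last doubling. Let $T$ be its solid torus, $\delta$ the core of $T$, and $U$ the union of the other fourteen components. We check the hypotheses of lemma \ref{substitution}.

The link $U$ is trivial in $V$, by three applications of lemma \ref{basic}(b), starting from the empty pattern in $T$.

The meridians of $U$ lie in $N$. The meridian of a solid torus is a commutator of meridians of the two solid tori of its Bing pair. So the meridian $\mu$ of $V_2$ lies in $N^{(3)}$. The link $\delta\cup(U\cap V_1)$ is an unlinked pattern in $V_1$, and so it is trivial in $V$. In particular $\delta$ is null-homotopic in $V\sm(U\cap V_1)$. Making the null-homotopy transverse to the core of $V_2$ expresses $\delta$ as a product of conjugates of $\mu^{\pm1}$ in $\pi_1(V\sm U)$. Since $N^{(3)}$ is normal in this group, $\delta\in N^{(3)}$.

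Let $Q$ be the pattern given by lemma \ref{substitution}, and stabilize $a$ by
\[
K_a=\Bing(P_0,Q)=s\cup Q .
\]
By lemma \ref{basic}(b), this pattern is unlinked, and it is h-trivial$^+$ because $Q$ is.

Band sum $b$ with a copy of $s$ as in lemma \ref{transfer}, where $c$ is the core of the solid torus containing $Q$. After an isotopy supported in $T$, the link $a\cup b^\sharp$ is the Bing pair in a neighborhood $T_0$ of $\delta$, as thin as we like, and $Q$ lies on a small meridian of $\delta$. Now band sum $U$ with copies of components of $Q$ as in lemma \ref{substitution}. The outcome is:
\begin{equation}\label{outcome}
\text{$U^\sharp$ is trivial in $V$, and the core of $T_0$ is null-homotopic in $V\sm U^\sharp$.}
\end{equation}
The stabilized component $a$ takes part in no band sum. By general position, all the bands miss the thin solid torus containing $\widehat K_a$.

\subsection{h-triviality$^+$}\label{triviality}
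Add a parallel copy of any component of
\[
J^\sharp\cap V=\widehat K_a\cup a\cup b^\sharp\cup U^\sharp .
\]
The link $\widehat K_a$ is h-trivial$^+$ in its own solid torus, which is disjoint from the other components. So we may cap it off first, together with the copy if it has one, and disregard it.

At least one of $a,b^\sharp$ has not been copied. The two play the same role in (\ref{outcome}), so suppose that it is $a$. Let $R$ be the rest of the link, and let $R_0=R\cap T_0$. Thus $R_0$ is $b^\sharp$ and $R\sm R_0$ is $U^\sharp$, each possibly with a parallel copy.

The link $R_0$ is trivial in $T_0$, so it lies with its disks in a ball in $T_0$. Disks and homotopies can be pushed off this ball. So (\ref{outcome}) shows that $R$ is trivial in $V$, and that the longitude $\lambda$ of $T_0$ is null-homotopic in $V\sm R$.

The pattern $a\cup R_0$ in $T_0$ is unlinked. Hence $a$ becomes trivial in $\pi_1(T_0\sm R_0)$ when $T_0$ is filled in to give $S^3$, that is, when $\lambda$ is killed. So $a$ is a product of conjugates of $\lambda^{\pm1}$, and it is null-homotopic in $V\sm R$. By lemma \ref{basic}(a), the link $a\cup R$ is h-trivial in $V$. This proves theorem \ref{precise}, and with it theorem \ref{main}. \qed

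\subsection{More parallel copies}
It is remarked in \cite{FK2} that one can allow a total of $k$ parallel copies, using links whose number of components grows exponentially in $k$. The proof above gives this with linear growth. Let $j$ be the least integer with $2^j>k$. Put $C_0=P_0$ and $C_i=\Bing(C_{i-1},P_0)$, and replace $P_4$ by
\[
\Bing(C_k,P_{j+2}),
\]
which has at most $9k+1$ components. Three changes are needed.

First, iterating (2) and (1) in the proof of lemma \ref{patterns} represents each element of $N^{(j+2)}$ by an unlinked pattern that stays h-trivial after fewer than $2^j$ copies are added. Indeed, at each Bing pair one side receives at most half of the copies. Take $T=V_1$ and $U=P_{j+2}\subset V_2$. Then $\delta\in N^{(j+2)}$ as in section \ref{construction}, so lemma \ref{substitution} holds with such a pattern $Q$.

Second, stabilize an innermost component of $C_k$ by $K_k$, where $K_0=Q$ and $K_i=\Bing(P_0,K_{i-1})$. By lemma \ref{basic}(b), $K_k$ is unlinked and stays h-trivial after $k$ copies are added. Applying lemma \ref{transfer} $k$ times, from the inside out, moves $Q$ to a meridian of $\delta$. This gives (\ref{outcome}) with $C_k$ in $T_0$.

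Third, after $k$ copies are added, one of the $k+1$ components of $C_k$ has not been copied. The others, with their copies, form a trivial link $R_0$ in $T_0$ by lemma \ref{basic}(b). The argument of section \ref{triviality} then applies to the uncopied component.

\end{document}
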